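\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{te}{Theorem}[section]
\newtheorem{pro}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{lemma}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{re}[te]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\SSS}{\mathcal S}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Irreducible groups of ultrapolynomial growth]{Irreducible groups of ultrapolynomial growth and translation-invariant Banach spaces of ultradistributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A15; Secondary 46F05, 46H25, 47D03, 43A45}
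\keywords{Invariant subspaces; Wermer's theorem; Beurling algebra; quasianalyticity; translation-invariant Banach space of tempered ultradistributions}

\begin{abstract}
We determine, among regular rates of growth, those which force an invertible operator or a one-parameter group on a Banach space to have a nontrivial closed invariant subspace. For every weight $\omega$ that increases faster than all polynomials, we construct a group on $\ell^1$ such that $\|U(h)\|\le 3\omega(h)$ and $U(1)$ has no such subspace. This settles in the negative the case left open by Wermer's theorem of 1952. On other Banach spaces we obtain examples showing that the rate $e^{c\sqrt n}$ in Atzmon's theorem is optimal, and examples of any regular quasianalytic growth whose spectrum is a prescribed arc. As an application, in every class of tempered ultradistributions there is a translation-invariant Banach space with a maximal closed translation-invariant subspace of infinite codimension. This is impossible for tempered distributions.
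\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the extent to which harmonic analysis in a translation-invariant Banach space is governed by the growth of the translation group. We show that one of its basic principles, namely that the irreducible constituents of such a space are exponentials, breaks down as soon as one passes from tempered distributions to tempered ultradistributions. In doing so we find the exact range of validity of two classical invariant subspace theorems.

Dimovski, Pilipovi\'c and Vindas \cite{DPV} studied Banach spaces of distributions on which the norms of the translations grow at most polynomially. Dimovski, Pilipovi\'c, Prangoski and Vindas \cite{DPPV} then allowed ultrapolynomial growth $e^{M(r|h|)}$, where $M$ is the associated function of a non-quasianalytic sequence, and the quasianalytic case was taken up in \cite{DPrV}. These spaces are Banach modules over Beurling algebras, and \cite{DPPV} shows that their duality, structure theorems and convolution calculus parallel those of the distribution case. It is natural to ask whether the same is true of their closed submodules. When the growth is polynomial, a minimal closed invariant subspace has dimension one and a maximal one has codimension one. Whether this persists for ultrapolynomial growth depends on an old question about invariant subspaces.

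Wermer \cite{Wermer} proved in 1952 that an invertible operator $T$ on a Banach space satisfying
\begin{equation}\label{BD}
\sum_{n\in\ZZ}\frac{\ln_+\|T^n\|}{1+n^2}<\infty
\end{equation}
has a nontrivial closed invariant subspace, provided that its spectrum is not a single point. The underlying theory was developed for general abelian groups in \cite{Domar,LMF}. If the spectrum is a single point, Wermer reached the same conclusion only under polynomial growth of $\|T^n\|$. Atzmon \cite{Atzmon80} extended this to operators with $\|T^n\|=O(n^k)$ and $\|T^{-n}\|=O(e^{c\sqrt n})$ as $n\to+\infty$. Further positive results, under hypotheses on individual orbits or on symmetries, are in \cite{Atzmon84,Atzmon01}. To our knowledge, it has remained unknown whether \eqref{BD} alone yields an invariant subspace, and also whether \eqref{BD} can be weakened when the spectrum is not a point.

Our first result answers the first of these questions. \emph{If $\omega\geq1$ increases faster than every polynomial, there is a one-parameter group on $\ell^1$ such that $\|U(h)\|\le3\omega(h)$ and $U(1)$ has no nontrivial closed invariant subspace} (Theorem \ref{main}). For instance, the growth may be $O(|h|^{\ln\ln|h|})$. The same theorem gives power-bounded operators without invariant subspaces whose negative powers are $O(e^{\rho(n)})$, for any prescribed $\rho$ with $\rho(n)/\sqrt n\to\infty$. For weights with regular behavior at infinity this leads to a characterization (Corollary \ref{char}): \emph{the bound $\|T^n\|=O(\omega(n))$ forces an invariant subspace if and only if $\omega$ has polynomial growth in one direction and is $\exp O(\sqrt{|n|})$ in the other.}

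Our second result is a converse to Wermer's theorem (Theorem \ref{qa}). \emph{If $M_p/p!$ is logarithmically convex and $M_p$ is quasianalytic, then every closed arc of the unit circle, as well as the circle itself, is the spectrum of an operator without nontrivial closed invariant subspaces such that $\|T^n\|\le3e^{M(|n|)}$, $n\in\ZZ$.} In particular, the theorem fails for the growth $\exp(|n|/\ln|n|)$. Finally, we return to the spaces of \cite{DPPV} and prove that \emph{in every class $*$ there is a translation-invariant Banach space of tempered ultradistributions having a maximal closed translation-invariant subspace of infinite codimension} (Theorem \ref{tib}).

The first operators without invariant subspaces on Banach spaces are due to Enflo \cite{Enflo} and Read (see \cite{Read85,Read86}); Atzmon \cite{Atzmon83} found one on a nuclear Fr\'echet space. The work closest to ours is Read's quasinilpotent example \cite{Read97}, refined in \cite{GR}. It generates an irreducible group of subexponential growth, but we know of no earlier example for which \eqref{BD} has been established. The recent counterexample to the hyperinvariant subspace problem in Hilbert space \cite{OAI} is of a different nature. In the form given in \cite{MT} it is an operator-weighted shift, so it has many invariant subspaces.

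Three ideas below come from Read's constructions, of which \cite{GrR} gives a systematic account: repeating each finite stage infinitely often in an $\ell^1$-sum, correcting the coordinate projections accordingly, and using summability to find a large coordinate. What is new is that we dispense with the long weighted shifts and the auxiliary intervals that control the coefficients of the polynomials in those constructions. We join unicellular operators by a similarity instead, and we renorm each stage before it is copied. Each perturbation of the group can then be made as small as we please relative to $\omega$, and the stages may be infinite-dimensional. The $\ell^1$-sum is essential to the argument, and our spaces are not reflexive.

The plan is as follows. Section \ref{prelim} fixes notation and recalls the positive results. Section \ref{blocks} contains the facts we need about Jordan blocks and Volterra operators. The group is built in Section \ref{construction}, and in Section \ref{transitivity} we prove that it has no invariant subspaces and locate its spectrum. The theorems on growth conditions are derived in Section \ref{growth}. Section \ref{applications} treats translation-invariant spaces of ultradistributions.

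\section{Preliminaries}\label{prelim}

All Banach spaces are complex. We call an operator on a space of dimension greater than one \emph{transitive} if it has no nontrivial closed invariant subspace. A closed subspace is \emph{hyperinvariant} for $T$ if it is invariant under all operators commuting with $T$. We write $\sigma(T)$ for the spectrum and $\sigma_e(T)$ for the set of $\lambda$ such that $T-\lambda$ is not Fredholm. The next theorem is needed only for the positive halves of our characterizations.

\begin{te}[\cite{Wermer,Atzmon80}]\label{WA}
Let $T$ be an invertible operator on a Banach space which is not a multiple of the identity. Each of the following conditions implies that $T$ has a nontrivial hyperinvariant subspace:
\begin{itemize}
\item[$(i)$] \eqref{BD} holds and $\sigma(T)$ has more than one point;
\item[$(ii)$] $\|T^n\|=O(n^k)$ and $\|T^{-n}\|=O(e^{c\sqrt n})$ as $n\to+\infty$, for some $k,c>0$.
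\end{itemize}
\end{te}

By a \emph{weight} we mean any locally bounded function $\omega:\RR\to[1,\infty)$; it need not be submultiplicative. We shall consider the two conditions
\[
\text{(A)}\quad \lim_{|h|\to\infty}\frac{\ln\omega(h)}{\ln|h|}=\infty,
\qquad\qquad
\text{(B)}\quad \lim_{h\to+\infty}\frac{\ln\omega(h)}{\sqrt h}=\infty .
\]
Note that (B) allows $\omega=1$ on $(-\infty,0]$. For a polynomial $q(\zeta)=\sum q_j\zeta^j$ we put $\|q\|_\omega=\sum|q_j|\omega(j)$.

Let $M_p$, $p\in\NN$, be a logarithmically convex sequence with $M_0=1$ and $M_p^{1/p}\to\infty$. Its associated function is $M(\rho)=\sup_p\ln(\rho^p/M_p)$, and $e^{M(|h|)}$ is a weight satisfying (A). The sequence is \emph{non-quasianalytic} if $\sum M_{p-1}/M_p<\infty$, which is equivalent to $\int_1^\infty M(\rho)\rho^{-2}d\rho<\infty$ \cite[Lem. 4.1]{Komatsu}. Otherwise it is \emph{quasianalytic}. In that case, by the Denjoy--Carleman theorem \cite[Thm. 1.3.8]{Hormander}, a smooth function $g$ on an interval with $|g^{(p)}|\le C^{p+1}M_p$ for all $p$ is identically zero if all its derivatives vanish at one point.

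We shall often use that the norm of an operator defined on an $\ell^1$-sum of Banach spaces is the supremum of the norms of its restrictions to the summands.

\section{Two families of unicellular operators}\label{blocks}

In Sections \ref{blocks}--\ref{transitivity} we fix a weight $\omega$ and one of the conditions (A), (B) that it satisfies. For each positive integer $c$ we define a Hilbert space $K_c$, an operator $V_c$ on it, and invariant subspaces $K_c^a$, $a=0,\dots,c$:
\begin{itemize}
\item[(A)] $K_c=\CC[s]/(s^c)$ with the monomials as orthonormal basis, $V_c$ is multiplication by $s$, and $K_c^a=s^aK_c$;
\item[(B)] $K_c=L^2(0,c)$, $V_cy(t)=\int_0^ty(s)\,ds$, and $K_c^a=L^2(a,c)$.
\end{itemize}
In both cases $V_c$ is compact and quasinilpotent.

\begin{de}
A \emph{block of length $c$} is a pair $(Y,S)$, where $Y$ is a Banach space and $S$ is an operator on $Y$ similar to $V_c$.
\end{de}

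The space of a block is separable and reflexive. If $q$ is a polynomial with $q(1)=0$, then $q(e^S)$ is compact and quasinilpotent. The hypothesis on $\omega$ enters only through the following lemma.

\begin{lemma}\label{minorant}
For each $c$ there is $v:\RR\to[1,\infty)$ such that $v(0)=1$, $v(h+h')\le v(h)v(h')$, $v\le2\omega$, and $\sup_h\|e^{hV_c}\|/v(h)<\infty$.
\end{lemma}

\begin{proof}
In case (A), $e^{hV_c}$ is a polynomial in $h$ of degree less than $c$, and we take $v(h)=(1+\theta|h|)^c$. In case (B) we have $V_c+V_c^*\geq0$, so that $\|e^{hV_c}\|\le1$ for $h\le0$. Since $\|V_c^k\|\le c^k/k!$, we also have $\|e^{hV_c}\|\le e^{2\sqrt{ch}}$ for $h\geq0$. Here we take $v(h)=\exp\min\{\theta h_+,2\sqrt{ch_+}\}$, where $h_+=\max\{h,0\}$.

In either case $v$ is submultiplicative and dominates $\|e^{hV_c}\|$ up to a constant. Outside a compact set independent of $\theta\in(0,1]$ we have $v\le\omega$, and on that set $v\le2$ if $\theta$ is small.
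\end{proof}

The next lemma is an instance of a familiar renorming argument.

\begin{lemma}\label{renorm}
Let $(Y,S)$ be a block, let $\PP$ be a finite set of polynomials vanishing at $1$, and let $\varepsilon>0$. There is an equivalent norm $|\cdot|$ on $Y$ such that
\[
|y|\le\varepsilon\|y\|,\qquad |e^{hS}y|\le2\omega(h)|y|,\qquad |q(e^S)y|\le\varepsilon|y|
\]
for all $y\in Y$, $h\in\RR$ and $q\in\PP$.
\end{lemma}

\begin{proof}
The finitely many operators $\varepsilon^{-1}q(e^S)$ commute and are quasinilpotent. Hence the unital semigroup $\mathcal G$ that they generate is bounded. With $v$ as in Lemma \ref{minorant}, put
\[
|y|=\gamma\sup\{\|Ge^{hS}y\|/v(h):\ G\in\mathcal G,\ h\in\RR\},
\]
where $\gamma>0$ is small enough for the first inequality to hold. The other two follow from the definition and the submultiplicativity of $v$.
\end{proof}

We need the unicellularity of $V_c$ in the following form.

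\begin{lemma}\label{reach}
Let $a,b$ be positive integers with $a+b\le c$. Given $y\in K_c\setminus K_c^a$, $z\in K_c^{a+b}$ and $\varepsilon>0$, there is a polynomial $q$ such that
\[
q(1)=0,\qquad \|q(e^{V_c})y-z\|<\varepsilon,\qquad \|q(e^{V_j})\|<\varepsilon\quad(1\le j\le b).
\]
In case {\rm(A)} one may also require that $\max_{|\zeta|=1}|q(\zeta)|<\varepsilon$.
\end{lemma}

\begin{proof}
In case (A) we have $z=gy$ for some $g\in s^bK_c$. Consider the classes of $q(e^s)$ in $K_c$, where $q(1)=0$ and $\max_{|\zeta|=1}|q(\zeta)|<\varepsilon$. They form an absolutely convex subset of the finite-dimensional space $sK_c$. The value of a nonzero linear functional on $sK_c$ at $e^{ms}-1$ is a nonconstant polynomial in $m$. Taking $q=\varepsilon(\zeta^m-1)/3$, we see that no such functional is bounded on our set, which is therefore all of $sK_c$. Choose $q$ with $q(e^s)=g$ in $K_c$. Then $q(e^{V_c})y=z$, and $q(e^{V_j})=0$ for $j\le b$.

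In case (B) let $a'<a$ be the infimum of the support of $y$. The closed invariant subspaces of $V_c$ are the spaces $L^2(t,c)$, $0\le t\le c$ \cite[Thm. 4.14]{RR}. Hence the convolutions $f*y$, $f\in L^1(0,c)$, are dense in $L^2(a',c)$. Shifting to the right by $b$, we find $f\in L^1(0,c)$ which vanishes on $(0,b)$ and satisfies $\|f*y-z\|<\varepsilon$.

Now approximate $f$ in $L^1(0,c)$ by a polynomial. Since $V_c^k$ is convolution with $t^{k-1}/(k-1)!$, Young's inequality gives a polynomial $g$ with $g(0)=0$, $\|g(V_c)y-z\|<\varepsilon$, and $\|g(V_j)\|<\varepsilon$ for $j\le b$. The operators $e^{V_j}-I$ are quasinilpotent, so we may take for $q$ a sufficiently long Taylor polynomial of $g(\ln\zeta)$ at $\zeta=1$.
\end{proof}

Lastly, a direct sum of blocks can be turned into a single block at an arbitrarily small cost in the growth of the group.

\begin{lemma}\label{glue}
Let a Banach space $Y$ be the topological direct sum of blocks $(Y_i,S_i)$ of lengths $b_i$, $i=1,\dots,r$. Put $S^0=S_1\oplus\dots\oplus S_r$ and $c=b_1+\dots+b_r$. For every $\eta>0$ there is an operator $S$ on $Y$ such that
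\[
\|e^{hS}-e^{hS^0}\|\le\eta\,\omega(h),\qquad h\in\RR,
\]
and $S$ is similar to $V_c$ through an isomorphism that maps $Y_i\oplus\dots\oplus Y_r$ onto $K_c^{b_1+\dots+b_{i-1}}$ for every $i$.
\end{lemma}

\begin{proof}
Split the monomials, or the interval $(0,c)$, into consecutive pieces of lengths $b_1,\dots,b_r$. This writes $K_c$ as $K_{b_1}\oplus\dots\oplus K_{b_r}$, and $V_c$ as a lower triangular matrix with diagonal entries $V_{b_i}$. Identify $(Y_i,S_i)$ with $(K_{b_i},V_{b_i})$, and thus $Y$ with $K_c$, by fixed isomorphisms.

For $0<t<1$ let $\Lambda_t$ act on $Y_i$ as multiplication by $t^i$, and put $S=\Lambda_tV_c\Lambda_t^{-1}$. The $(i,j)$ entry of $e^{hS}-e^{hS^0}$ is zero for $i\le j$, and for $i>j$ it is $t^{i-j}$ times that of $e^{hV_c}$. By Lemma \ref{minorant}, the norm of this difference is at most $Ct\,\omega(h)$, with $C$ independent of $t$ and $h$. It remains to take $t$ small.
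\end{proof}

\section{Construction of the group}\label{construction}

We define by induction blocks $(X_n,S_n)$ of increasing lengths $c_n$, finite sets $\PP_n$ of polynomials vanishing at $1$, and second norms $|\cdot|_n$ on $X_n$. The space $X_n$, with its principal norm $\|\cdot\|$, will be the $\ell^1$-sum of $X_{n-1}$ and finitely many new summands. We write
\[
U_n(h)=e^{hS_n},\qquad T_n=U_n(1).
\]
The norm $|\cdot|_n$ is chosen at the end of stage $n$. By Lemma \ref{renorm}, we take it equivalent to $\|\cdot\|$ and such that
\begin{equation}\label{second}
|u|_n\le2^{-n}\|u\|,\qquad |U_n(h)u|_n\le2\omega(h)|u|_n,\qquad |q(T_n)u|_n\le2^{-n}|u|_n
\end{equation}
for all $u\in X_n$, $h\in\RR$ and $q\in\{\zeta-1\}\cup\PP_1\cup\dots\cup\PP_n$.

Two auxiliary choices are made along the way. First, when $X_n$ has been defined we fix a dense sequence in it. We let $D_n\subset X_n$ consist of the first $n$ terms of the sequences fixed in $X_1,\dots,X_n$. Second, each summand will be isomorphic to a separable Hilbert space, and we fix on it an injective compact operator of norm at most one. We denote by $\|x\|_\circ$ the norm of the vector obtained by applying these operators to the components of $x$. Thus $\|\cdot\|_\circ\le\|\cdot\|$ is a norm, and it is weakly continuous on bounded subsets of each $X_n$.

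To start, let $(X_1,S_1)$ be $(K_1,V_1)$, normed so that $\|U_1(h)\|\le2\omega(h)$, and let $\PP_1=\emptyset$. Put $C_1=\eta_1=1$. Suppose now that $n\geq2$ and that the stages before $n$ are complete.

\smallskip
\emph{Step 1: the constants.} Choose $C_n\geq C_{n-1}$, and then $0<\eta_n\le\eta_{n-1}/2$, such that
\begin{gather}
\|u\|\le C_n|u|_k\qquad(u\in X_k,\ k<n),\label{Cn}\\
\eta_nC_n\le2^{-n},\qquad \eta_nC_n\|q\|_\omega\le2^{-n}\qquad(q\in\PP_1\cup\dots\cup\PP_{n-1}).\label{eta}
\end{gather}

\smallskip
\emph{Step 2: the space.} Choose a block $(Z_n,S_n')$ of length at least $c_{n-1}$ such that
\begin{equation}\label{spacer}
\|e^{hS_n'}\|\le2\omega(h),\qquad \|q(e^{S_n'})\|\le2^{-j}\qquad(q\in\PP_j,\ j<n).
\end{equation}
We call it the \emph{spacer}. By \eqref{second}, the space $(X_{n-1},|\cdot|_{n-1})$ with the operator $S_{n-1}$ is always a possible choice, which we call the \emph{standard spacer}. Other spacers are used only in Theorem \ref{qa}.

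For $1\le k<n$ let $Z_{n,k}$ be a copy of $Z_n$ and let $Y_{n,k}$ be a copy of $(X_k,|\cdot|_k)$. The copy of $u\in X_k$ in $Y_{n,k}$ is denoted by $[u]_{n,k}$. Define $X_n$ as the $\ell^1$-sum
\[
X_n=X_{n-1}\oplus\bigoplus_{k=1}^{n-1}(Z_{n,k}\oplus Y_{n,k}).
\]
Since $X_k\subseteq X_{n-1}$, we have the embeddings
\begin{equation}\label{iota}
\iota_{n,k}:X_k\to X_n,\qquad \iota_{n,k}u=u+[u]_{n,k},\qquad \|\iota_{n,k}u-u\|=|u|_k\le2^{-k}\|u\|.
\end{equation}

\smallskip
\emph{Step 3: the operator.} There is a second decomposition of $X_n$ into a topological direct sum, which we order as follows:
\begin{equation}\label{order}
X_n=X_{n-1}\oplus Z_{n,n-1}\oplus\iota_{n,n-1}X_{n-1}\oplus\dots\oplus Z_{n,1}\oplus\iota_{n,1}X_1 .
\end{equation}
Let $S_n^0$ act as $S_{n-1}$ on $X_{n-1}$, as $S_n'$ on each $Z_{n,k}$, and by $S_n^0\iota_{n,k}u=\iota_{n,k}S_ku$. Put $U_n^0(h)=e^{hS_n^0}$ and $T_n^0=U_n^0(1)$. Since $[u]_{n,k}=\iota_{n,k}u-u$, we have
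\begin{equation}\label{back}
U_n^0(h)[u]_{n,k}=[U_k(h)u]_{n,k}+U_k(h)u-U_{n-1}(h)u,\qquad u\in X_k .
\end{equation}
Lemma \ref{glue}, applied to \eqref{order}, provides a block $(X_n,S_n)$ with
\begin{equation}\label{pert}
\|U_n(h)-U_n^0(h)\|\le\eta_n\omega(h),\qquad h\in\RR .
\end{equation}

\smallskip
\emph{Step 4: the polynomials.} For $y\in X_n$, let $P_{n-1}y\in X_{n-1}$ and $[y_{n,l}]_{n,l}\in Y_{n,l}$ be its components in the $\ell^1$-sum. Here $y_{n,l}$ is regarded as an element of $X_l\subseteq X_{n-1}$. In the decomposition \eqref{order}, the component of $y$ in $\iota_{n,l}X_l$ is $\iota_{n,l}y_{n,l}$, and its component in $X_{n-1}$ is
\[
y'=P_{n-1}y-\sum_{l<n}y_{n,l}.
\]
For $1\le k<n$ define
\[
\Omega_{n,k}=\Big\{y\in X_n:\ \|y\|\le C_n,\quad \|y'\|_\circ+\sum_{k<l<n}\|y_{n,l}\|_\circ\geq2^{-n}\Big\}.
\]
This set is weakly compact. Each $y\in\Omega_{n,k}$ has a nonzero component to the left of $Z_{n,k}$ in \eqref{order}, whereas $\iota_{n,k}X_k$ lies to the right of it. The length of $Z_{n,k}$ is at least $c_l$ for all $l<n$. By Lemmas \ref{glue} and \ref{reach}, for each $y\in\Omega_{n,k}$ and $u\in D_k$ there is thus a polynomial $q$ with $q(1)=0$ such that
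\begin{gather}
\|q(T_n)y-\iota_{n,k}u\|<2^{-n},\label{hit}\\
|q(T_l)z|_l\le2^{-n}C_n^{-1}|z|_l\qquad(z\in X_l,\ l<n),\label{kill}
\end{gather}
and, in case (A),
\begin{equation}\label{sup}
\max_{|\zeta|=1}|q(\zeta)|<2^{-n}.
\end{equation}
As $q(T_n)$ is compact, \eqref{hit} remains true on a weak neighborhood of $y$ in $\Omega_{n,k}$. Hence finitely many such polynomials suffice for all $k<n$, $y\in\Omega_{n,k}$ and $u\in D_k$. They form $\PP_n$. The choice of $|\cdot|_n$ according to \eqref{second} completes stage $n$.

\smallskip
Let $X$ be the $\ell^1$-sum of $X_1$ and all the spaces $Z_{n,k}$ and $Y_{n,k}$. The increasing union of the sets $D_n$ is dense in $X$. We keep the notation $P_n$ for the coordinate projection of $X$ onto $X_n$, and $[x_{n,k}]_{n,k}$ for the component of $x\in X$ in $Y_{n,k}$.

\begin{pro}\label{group}
The operators $U_m(h)P_m$ converge strongly to a $C_0$-group $U(h)$ on $X$ satisfying $\|U(h)\|\le3\omega(h)$. Writing $U_\infty=U$, we have for $x\in X_n$ and $n\le m\le\infty$
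\begin{align}
\|U_m(h)x-U_n(h)x\|&\le2\eta_{n+1}\omega(h)\|x\|,\label{tel1}\\
\|U_m(h)x-U_n^0(h)x\|&\le2\eta_n\omega(h)\|x\|\qquad(n\geq2).\label{tel2}
\end{align}
\end{pro}

\begin{proof}
Since $U_j^0=U_{j-1}$ on $X_{j-1}$, both estimates follow for finite $m$ by summing \eqref{pert}. By \eqref{back}, \eqref{second} and \eqref{tel1},
\[
\|U_n^0(h)[u]_{n,k}\|\le(2+2\eta_{k+1}C_{k+1})\,\omega(h)|u|_k\le\tfrac52\,\omega(h)|u|_k .
\]
The norm of $U_n^0(h)$ on $Z_{n,k}$ is at most $2\omega(h)$, and so is that of $U_1(h)$ on $X_1$. Since $2\eta_2\le1/2$, it follows that $U_m(h)$ has norm at most $3\omega(h)$ on every summand of $X_m$, and hence on $X_m$.

For $x\in X_n$ the sequence $U_m(h)x$ converges locally uniformly in $h$, by \eqref{tel1}. The uniform bound gives the same convergence of $U_m(h)P_mx$ for all $x\in X$. The group law, strong continuity and the estimates pass to the limit.
\end{proof}

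We put $T=T_\infty=U(1)$. By linearity, \eqref{back}, \eqref{tel1} and \eqref{tel2} remain valid with $q(T_m)$, $q(T_n^0)$ and $\|q\|_\omega$ in place of $U_m(h)$, $U_n^0(h)$ and $\omega(h)$, for any polynomial $q$.

\section{Transitivity and the spectrum}\label{transitivity}

Define $Q_n:X\to X_n$ by
\begin{equation}\label{Qn}
Q_nx=P_nx-\sum_{m>n}\ \sum_{k<n}x_{m,k}.
\end{equation}
By \eqref{Cn} the series converges absolutely in $X_{n-1}$, and $\|Q_n\|\le C_n$. The first lemma shows that the polynomials of stage $n$ act on $X$ essentially through $Q_n$.

\begin{lemma}\label{key}
If $q\in\PP_n$, then $\|q(T)-q(T_n)Q_n\|\le4\cdot2^{-n}$.
\end{lemma}

\begin{proof}
On $X_n$ the operator $Q_n$ is the identity, and \eqref{tel1} and \eqref{eta} give the bound $2^{-n}$. Let $x$ be a unit vector in $Z_{m,k}$ or $Y_{m,k}$, where $m>n$. By \eqref{tel2} and \eqref{eta}, $\|q(T)x-q(T_m^0)x\|\le2^{-n}$. It therefore suffices to prove
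\[
\|q(T_m^0)x-q(T_n)Q_nx\|\le3\cdot2^{-n}.
\]
If $x\in Z_{m,k}$, then $Q_nx=0$ and this follows from \eqref{spacer}.

Suppose that $x=[u]_{m,k}$ with $|u|_k=1$ and $k\geq n$. Again $Q_nx=0$. By \eqref{back}, \eqref{second} and \eqref{tel1},
\[
\|q(T_m^0)x\|\le|q(T_k)u|_k+\|q(T_k)u-q(T_{m-1})u\|\le2^{-k}+2\eta_{k+1}\|q\|_\omega C_{k+1}\le2\cdot2^{-n}.
\]

Finally, suppose that $x=[u]_{m,k}$ with $|u|_k=1$ and $k<n$. Now $Q_nx=-u$, so that
\[
q(T_m^0)x-q(T_n)Q_nx=[q(T_k)u]_{m,k}+q(T_k)u+\big(q(T_n)-q(T_{m-1})\big)u .
\]
Each of the first two terms has norm at most $2^{-n}$, by \eqref{kill} and \eqref{Cn}. The norm of the third is at most $2\eta_{n+1}\|q\|_\omega C_n\le2^{-n}$.
\end{proof}

The second lemma shows that no nonzero vector escapes the sets $\Omega_{n,k}$.

\begin{lemma}\label{large}
Let $x\in X$, $\|x\|=1$, and let $k\geq1$. Then $Q_nx\in\Omega_{n,k}$ for infinitely many $n>k$.
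\end{lemma}

\begin{proof}
Put $y=Q_nx$. Then $\|y\|\le C_n$. Since the series in \eqref{Qn} belongs to $X_{n-1}$, we have $y_{n,l}=x_{n,l}$ and
\[
y'=P_{n-1}x-\sum_{m\geq n}\ \sum_{l<n}x_{m,l}.
\]
If the assertion is false, then for all large $n$
\[
\Big\|P_{n-1}x-\sum_{m\geq n}\ \sum_{l<n}x_{m,l}\Big\|_\circ<2^{-n}
\qquad\text{and}\qquad
\sum_{k<l<n}\|x_{n,l}\|_\circ<2^{-n}.
\]
We separate the terms with $l>k$ from those with $l\le k$. For large $n$ this gives
\begin{align*}
\|P_{n-1}x\|_\circ&\le2^{-n}+\sum_{m\geq n}\ \sum_{k<l<m}\|x_{m,l}\|_\circ+C_{k+1}\sum_{m\geq n}\ \sum_{l\le k}|x_{m,l}|_l\\
&\le3\cdot2^{-n}+C_{k+1}\|x-P_{n-1}x\| .
\end{align*}
The constant $C_{k+1}$ does not depend on $n$. Letting $n\to\infty$, we obtain $\|x\|_\circ=0$, a contradiction.
\end{proof}

\begin{te}\label{trans}
For any choice of spacers, the operator $T$ is transitive.
\end{te}

\begin{proof}
Let $\|x\|=1$, $u\in D_j$ and $k\geq j$. By Lemma \ref{large} there is $n>k$ with $Q_nx\in\Omega_{n,k}$. Since $u\in D_k$, some $q\in\PP_n$ satisfies \eqref{hit} with $y=Q_nx$. By Lemma \ref{key} and \eqref{iota},
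\[
\|q(T)x-u\|\le4\cdot2^{-n}+2^{-n}+2^{-k}\|u\|\le2^{-k}(5+\|u\|).
\]
As $k$ is arbitrarily large, $u$ belongs to the closed $T$-invariant subspace generated by $x$. This subspace contains every $D_j$, and so it equals $X$.
\end{proof}

We now locate the spectrum. Let $\Delta$ be the diagonal operator on $X$ which acts as $T_1$ on $X_1$, as $e^{S_m'}$ on $Z_{m,k}$, and by $\Delta[u]_{m,k}=[T_ku]_{m,k}$.

\begin{pro}\label{spectrum}
We have $\sigma(T)=\sigma_e(\Delta)$. If all the spacers are standard, then $\sigma(T)=\{1\}$.
\end{pro}

\begin{proof}
We first check that $T-\Delta$ is compact. Its restriction to each summand is compact, because there $\Delta-I$ is compact and $T-I$ is the norm limit of the compact operators $T_m-I$. For the same reason the operators
\[
G_k:(X_k,|\cdot|_k)\to X,\qquad G_ku=T_ku-Tu,
\]
are compact, and $\|G_k\|\le2^{-k}\omega(1)$ by \eqref{tel1}. The norm of $T-\Delta$ on $Z_{m,k}$ is at most $2\eta_m\omega(1)$. On $Y_{m,k}$, \eqref{back} gives
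\[
\|(T-\Delta)[u]_{m,k}-G_ku\|=\|(T-T_m^0)[u]_{m,k}+(T-T_{m-1})u\|\le4\eta_mC_m\omega(1)|u|_k .
\]
It follows that the union of the images under $T-\Delta$ of the unit balls of the summands is totally bounded. Its closed convex hull is compact and contains the image of the unit ball of $X$.

Consequently $\sigma_e(T)=\sigma_e(\Delta)$. By transitivity, $T-\lambda$ is injective with dense range for every $\lambda$, so it is invertible whenever it is Fredholm. Thus $\sigma(T)=\sigma_e(T)$.

Each $T_k$ has spectrum $\{1\}$, and $T_k-I$ has norm at most $2^{-k}$ on $(X_k,|\cdot|_k)$. For fixed $\lambda\neq1$, the inverses $(T_k-\lambda)^{-1}$ are therefore uniformly bounded in these norms. With standard spacers this gives $\sigma(\Delta)=\{1\}$, and hence $\sigma(T)=\{1\}$.
\end{proof}

\section{Growth conditions that force invariant subspaces}\label{growth}

\subsection{One-point spectrum}
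We can now state our main theorem.

\begin{te}\label{main}
Let $\omega$ be a weight satisfying {\rm(A)} or {\rm(B)}. There is a $C_0$-group $U$ on an infinite-dimensional separable Banach space $X$ such that
\[
\|U(h)\|\le3\omega(h),\qquad h\in\RR,
\]
and $U(1)$ is transitive, with spectrum $\{1\}$. In case {\rm(A)} one can take $X=\ell^1$ and $U(h)=e^{hS}$, where $S$ is bounded and $\|e^{zS}\|\le3\omega(|z|)$ for all $z\in\CC$.
\end{te}

\begin{proof}
The first assertion follows from Proposition \ref{group}, Theorem \ref{trans} and Proposition \ref{spectrum}, with standard spacers.

In case (A) we replace $\omega(h)$ by $\min\{\omega(h),\omega(-h)\}$ and extend it radially to $\CC$. Lemmas \ref{minorant} and \ref{glue} then hold for complex $h$, with the same proofs. In Lemma \ref{renorm}, identify the block with $K_c$ and use the norm $|\sum y_js^j|=\gamma\sum\theta^j|y_j|$. In this norm the nilpotent operator has norm at most $\theta$, and its exponential at $h\in\CC$ has norm at most $(1+\theta|h|)^c$. So the lemma holds for complex $h$ when $\theta$ and $\gamma$ are small.

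With these choices every summand is isometric to a finite-dimensional $\ell^1$-space, and $X$ is isometric to $\ell^1$. The convergence in Proposition \ref{group} is locally uniform on $\CC$. Hence $U$ is an entire group, its generator $S$ is bounded, and the estimate holds on $\CC$.
\end{proof}

Together with Theorem \ref{WA}, this yields the announced characterization.

\begin{co}\label{char}
Let $\omega$ be a weight for which the limits
\[
\alpha_\pm=\lim_{h\to+\infty}\frac{\ln\omega(\pm h)}{\ln h},\qquad
\beta_\pm=\lim_{h\to+\infty}\frac{\ln\omega(\pm h)}{\sqrt h}
\]
exist in $[0,\infty]$. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] every invertible operator with $\|T^n\|=O(\omega(n))$, $n\in\ZZ$, on a Banach space of dimension greater than one has a nontrivial closed invariant subspace;
\item[$(ii)$] the same holds for every $C_0$-group with $\|U(h)\|=O(\omega(h))$, $h\in\RR$;
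\item[$(iii)$] $\alpha_++\beta_-<\infty$ or $\alpha_-+\beta_+<\infty$.
\end{itemize}
\end{co}

\begin{proof}
Assume $(iii)$. Then $(i)$ follows from Theorem \ref{WA}, applied to $T$ or $T^{-1}$. If some $U(h)$ is not scalar, the same theorem gives it a nontrivial hyperinvariant subspace, which is invariant under the group. This proves $(ii)$, the scalar case being trivial.

If $(iii)$ fails, then either $\alpha_+=\alpha_-=\infty$ or one of $\beta_\pm$ is infinite. So $\omega$ or its reflection satisfies (A) or (B), and Theorem \ref{main} disproves $(i)$ and $(ii)$. In the reflected case we use $U(-h)$. The operator $U(-1)$ is again transitive, because its spectrum is $\{1\}$ and so $U(1)$ is a norm limit of polynomials in $U(-1)$.
\end{proof}

We also obtain a quantitative form of Read's theorem \cite{Read97}: no rate of decay of the powers, short of nilpotency, forces an invariant subspace.

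\begin{co}
For every sequence of positive numbers $\varepsilon_k$ there is a transitive operator $S$ on $\ell^1$ with $\|S^k\|\le\varepsilon_k$ for all $k\geq1$.
\end{co}

\begin{proof}
Choose $1=r_0<r_1<r_2<\cdots$, tending to infinity, with $3\,k!\,r_k^{-1/2}\le\varepsilon_k$ for $k\geq1$. Put $\omega(h)=1$ for $|h|\le1$ and $\omega(h)=|h|^{k-1/2}$ for $r_{k-1}<|h|\le r_k$. The operator $S$ of Theorem \ref{main} is transitive because $e^S$ is. Cauchy's inequality on $|z|=r_k$ gives the estimate.
\end{proof}

\subsection{The converse of Wermer's theorem}
To enlarge the spectrum we take as spacers finite-dimensional quotients of the algebras of Dales and Davie \cite{DD}.

\begin{te}\label{qa}
Suppose that $M_0=1$ and that $M_p/p!$ is logarithmically convex. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $M_p$ is quasianalytic;
\item[$(ii)$] there is an invertible transitive operator on a Banach space with $\|T^n\|=O(e^{M(|n|)})$, $n\in\ZZ$, whose spectrum has more than one point;
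\item[$(iii)$] for every closed arc $\Gamma$ of the unit circle, possibly the whole circle, there is a $C_0$-group on a separable Banach space such that $\|U(h)\|\le3e^{M(|h|)}$, $U(1)$ is transitive, and $\sigma(U(1))=\Gamma$.
\end{itemize}
\end{te}

\begin{proof}
Clearly $(iii)\Rightarrow(ii)$, and $(ii)\Rightarrow(i)$ follows from Theorem \ref{WA}. Assume $(i)$. Since $U$ may be multiplied by a character, we may suppose that $\Gamma=\{e^{i\xi}:\xi\in J\}$, where $J=[0,\beta]$ and $0<\beta\le2\pi$. We carry out the construction in case (A), with $\omega(h)=e^{M(|h|)}$.

For $0<\theta\le1/2$ let $B_\theta$ be the Banach space of all $g\in C^\infty(J)$ with
\[
\|g\|_\theta=\sum_{p=0}^\infty\frac{\theta^p\|g^{(p)}\|_{L^\infty(J)}}{M_p}<\infty .
\]
Logarithmic convexity gives $\binom pjM_jM_{p-j}\le M_p$ and $M_p\geq M_1^p\,p!$. By the first inequality, $B_\theta$ is a Banach algebra with $\|1\|_\theta=1$. By the second,
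\begin{equation}\label{theta}
\lim_{\theta\to0}\|g\|_\theta=\|g\|_{L^\infty(J)}\qquad\text{if $g$ is real analytic on $J$.}
\end{equation}
Also $\|e^{ih\xi}\|_\theta\le2\omega(h)$ for $h\in\RR$.

Let $I_{\theta,N}$ be the closed ideal of functions with $g^{(p)}(0)=0$ for $p<N$. The quotient $B_\theta/I_{\theta,N}$, with the operator of multiplication by $i\xi$, is a block of length $N$. For fixed $\theta$, the Arzel\`a--Ascoli and Denjoy--Carleman theorems show that
\[
\delta(\theta,N):=\sup\{\|g\|_{L^\infty(J)}:\ g\in I_{\theta,N},\ \|g\|_\theta\le1\}\longrightarrow0\qquad\text{as }N\to\infty .
\]

At stage $n$, we use \eqref{sup} and \eqref{theta} to choose $\theta_n\le1/n$ such that $\|q(e^{i\xi})\|_{\theta_n}\le2^{-j}$ for all $q\in\PP_j$, $j<n$. We then choose $N_n\geq c_{n-1}$ with $\delta(\theta_n,N_n)\le1/n$. The block $Z_n=B_{\theta_n}/I_{\theta_n,N_n}$ satisfies \eqref{spacer}, and we use it as the spacer. In view of Propositions \ref{group} and \ref{spectrum} and Theorem \ref{trans}, it remains to show that $\sigma_e(\Delta)=\Gamma$.

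Let $\lambda\notin\Gamma$. Then $\lambda\ne1$, so all the operators $e^{S_n'}-\lambda$ are invertible. For large $n$ their inverses have norm at most $\|(e^{i\xi}-\lambda)^{-1}\|_{\theta_n}$, which is bounded by \eqref{theta}. The inverses on the other summands were bounded in the proof of Proposition \ref{spectrum}. Hence $\Delta-\lambda$ is invertible.

Now let $\lambda=e^{i\xi_0}\neq1$, with $\xi_0\in J$. Suppose that $g\in B_{\theta_n}$ represents the inverse of $e^{i\xi}-\lambda$ in the algebra $Z_n$. The function $1-(e^{i\xi}-\lambda)g$ belongs to $I_{\theta_n,N_n}$ and equals $1$ at $\xi_0$. Therefore
\[
n\le\|1-(e^{i\xi}-\lambda)g\|_{\theta_n}\le1+(2\omega(1)+1)\|g\|_{\theta_n}.
\]
Thus $\|(e^{S_n'}-\lambda)^{-1}\|\to\infty$, and there are unit vectors $z_n\in Z_{n,1}$ with $(\Delta-\lambda)z_n\to0$. They have no convergent subsequence, so $\Delta-\lambda$ is not Fredholm. Since $\sigma_e(\Delta)$ is closed, it contains all of $\Gamma$.
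\end{proof}

By the Riesz decomposition theorem, the spectrum of a transitive operator is connected. Theorems \ref{main} and \ref{qa} therefore account for all subsets of the unit circle that can occur.

\section{Translation-invariant Banach spaces of tempered ultradistributions}\label{applications}

In this section $M_p$ satisfies Komatsu's conditions $(M.1)$--$(M.3)$ \cite{Komatsu}, so it is non-quasianalytic, and $*$ stands for $(M_p)$ or $\{M_p\}$. We write $\tau_hg=g(\,\cdot+h)$. Following \cite[Sect. 4]{DPPV}, a Banach space $E$ is a \emph{translation-invariant Banach space of tempered ultradistributions of class $*$} if
\begin{itemize}
\item[(I)] $\DD^*(\RR^d)\subset E\subset\DD'^*(\RR^d)$, with continuous and dense inclusions;
\item[(II)] $\tau_hE\subseteq E$ for all $h\in\RR^d$;
\item[(III)] each $g\in E$ satisfies $\|\tau_hg\|_E=O(e^{M(r|h|)})$, for some $r>0$ in the $(M_p)$ case and for all $r>0$ in the $\{M_p\}$ case.
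\end{itemize}

If a group of operators indexed by $\RR^d$ has polynomial growth and no nontrivial closed invariant subspace, then it consists of scalars, by Theorem \ref{WA}. Thus, in the distribution spaces of \cite{DPV}, minimal closed translation-invariant subspaces have dimension one and maximal ones have codimension one. For ultradistributions we have the following contrast.

\begin{te}\label{tib}
For every class $*$ and every $d\geq1$ the following hold.
\begin{itemize}
\item[$(i)$] There is a Banach space $R$ of entire functions, isometric to $\ell^1$ and continuously included in $\SSS'^*(\RR^d)$, which satisfies {\rm(II)} and {\rm(III)}, and in which the translates of every nonzero element span a dense subspace.
\item[$(ii)$] There is a Banach space $E$ satisfying {\rm(I)--(III)} with a closed translation-invariant subspace $N$ such that $E/N$ is isomorphic to $R$ by a map commuting with translations. In particular, $N$ is a maximal closed translation-invariant subspace of infinite codimension.
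\end{itemize}
\end{te}

\begin{proof}
The function $W(h)=\exp\min\{M(|h|^{1/2}),|h|^{1/4}\}$ increases faster than every polynomial. We can thus choose $\theta_j>0$ successively so that $\prod_{j\le n}(1+\theta_j|h|)\le(2-2^{-n})W(h)$ for all $n$ and $h$. Put
\[
w(h)=\prod_{j=1}^\infty(1+\theta_j|h|),\qquad h\in\RR^d .
\]
Then $w$ is continuous and submultiplicative, $w(0)=1$, and $w(h)=O(e^{M(r|h|)})$ for every $r>0$. Its restriction to the first coordinate axis satisfies (A). Let $U$ be the group on $X=\ell^1$ that Theorem \ref{main} gives for this restriction.

$(i)$ Fix a nonzero $\varphi\in X'$ and put $\Phi x(t)=\langle\varphi,U(t_1)x\rangle$. The kernel of $\Phi$ is a proper closed invariant subspace, so $\Phi$ is injective. Moreover, $\tau_h\Phi x=\Phi U(h_1)x$ and $|\Phi x|\le3\|\varphi\|\|x\|w$ on $\RR^d$. Hence $R=\Phi X$, with the norm of $X$, has the required properties.

$(ii)$ Let $A=L^1_w(\RR^d)$ be the Beurling algebra of $w$. It acts on $X$ by
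\[
a\cdot x=\int_{\RR^d}a(h)U(-h_1)x\,dh .
\]
We have $\|a\cdot x\|\le3\|a\|_A\|x\|$ and $(\tau_ha)\cdot x=U(h_1)(a\cdot x)$. We claim that for each $x\in X$
\begin{gather}
a\cdot x=0\quad\text{if $\hat a$ vanishes near the origin},\label{loc1}\\
\lim_{\rho\to0}\ \sup\{\|a\cdot x\|:\ \|a\|_A\le1,\ \supp\hat a\subseteq\{|\xi|\le\rho\}\}=0 .\label{loc2}
\end{gather}
By density it is enough to consider $x\in X_n$. For $m\geq n$, \eqref{tel1} shows that $a\cdot x$ is within $2\eta_{m+1}\|a\|_A\|x\|$ of $\int a(h)U_m(-h_1)x\,dh$. Since $S_m$ is nilpotent, this integral is a linear combination of fixed vectors with the coefficients $\partial_1^j\hat a(0)$, $j<c_m$. Letting $m\to\infty$ gives \eqref{loc1}. For $a$ as in \eqref{loc2} we have $|\partial_1^j\hat a(0)|\le\rho\|\partial_1^{j+1}\hat a\|_{L^\infty}=O(\rho)$, uniformly in $a$. So \eqref{loc2} follows on letting first $\rho\to0$ and then $m\to\infty$.

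Fix $x_0\neq0$. The subspace $A\cdot x_0$ is nonzero and invariant, hence dense in $X$. Choose $b_n\in A$ such that the vectors $u_n=b_n\cdot x_0$, $n\geq1$, form a dense subset of the unit ball of $X$. Let $\chi$ be a Gevrey function of order $2$, supported in the unit ball and equal to $1$ near the origin. Since $w\le2e^{|h|^{1/4}}$, every dilate of $\chi$ is the Fourier transform of an element of $A$. Define $g_n\in A$ by
\[
\hat g_n(\xi)=\hat b_n(\xi)\chi(\xi/\rho_n).
\]
By \eqref{loc1}, $g_n\cdot x_0=u_n$. Using \eqref{loc2}, we choose the radii $\rho_1>\rho_2>\cdots$ successively so small that $\|g_n\|_{L^2}\le1$ and
\begin{equation}\label{rho}
\|a\cdot x_0\|\le\frac{\|a\|_A}{n\max\{1,\|g_1\|_A,\dots,\|g_{n-1}\|_A\}}\qquad\text{whenever }\supp\hat a\subseteq\{|\xi|\le\rho_n\}.
\end{equation}

Let $E\subset L^1+L^2$ consist of the functions
\begin{equation}\label{repr}
f=a_0+\sum_{n=1}^\infty a_n*g_n,\qquad a_n\in A,\quad\sum_{n=0}^\infty\|a_n\|_A<\infty .
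\end{equation}
Its norm is the infimum of $\sum\|a_n\|_A$ over all such representations. As a quotient of $\ell^1(\NN;A)$ by a closed subspace, $E$ is a Banach space. It is continuously included in $L^1+L^2$, and $\|\tau_h\|_{\mathcal L(E)}\le w(h)$. The inclusion $A\subset E$ is continuous, and it is dense because the partial sums in \eqref{repr} lie in $A$. Since $\DD^*(\RR^d)$ is dense in $A$ and in $\DD'^*(\RR^d)$, the space $E$ satisfies (I)--(III).

For $f$ as in \eqref{repr} set
\[
\pi f=a_0\cdot x_0+\sum_{n=1}^\infty a_n\cdot u_n .
\]
To see that this is well defined, suppose that $f=0$ and $\sum\|a_n\|_A\le1$. The function
\[
s_n=a_0+\sum_{1\le j<n}a_j*g_j=-\sum_{j\geq n}a_j*g_j
\]
belongs to $A$, and its Fourier transform is supported in $\{|\xi|\le\rho_n\}$. By \eqref{rho}, $\|s_n\cdot x_0\|\le1/n$. These vectors are the partial sums of the series defining $\pi f$, which therefore vanishes.

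Thus $\pi:E\to X$ is a bounded operator with $\pi\tau_h=U(h_1)\pi$. Convolving $g_n$ with an approximate identity of $A$ whose norms tend to $1$, we see that $\|g_n\|_E\le1$. As $\pi g_n=u_n$, the closure of the image of the unit ball of $E$ contains the unit ball of $X$. Hence $\pi$ is onto, and $N=\ker\pi$ is as required.
\end{proof}

Part $(ii)$ can be read as a statement about the convolution $E'\times\check E\to L^\infty_w$ of \cite{DPPV}, which is given by $(f*\check g)(h)=\langle f,\tau_{-h}g\rangle$.

\begin{co}
Let $E$ and $N$ be as in Theorem \ref{tib}. The solutions $f\in E'$ of the system of convolution equations
\[
f*\check g=0,\qquad g\in N,
\]
form an infinite-dimensional space. This space contains no nonzero exponential polynomial, and it is the weak$^*$ closed span of the translates of any one of its nonzero elements.
\end{co}

\begin{proof}
The space of solutions is $N^\perp\cong(E/N)'$. Let $0\ne f\in N^\perp$. The elements of $E$ annihilated by all translates of $f$ form a proper closed translation-invariant subspace containing $N$. By maximality this subspace is $N$, so the translates of $f$ span a weak$^*$ dense subspace of $N^\perp$. In particular their span is infinite-dimensional, and $f$ is not an exponential polynomial.
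\end{proof}

\begin{re}
The space $R$ cannot be chosen to satisfy (I). Indeed, (I)--(III) imply $\SSS^*\subset E\subset\SSS'^*$ with continuous inclusions \cite[Thm. 4.2]{DPPV}. By non-quasianalyticity, the elements of $E$ whose Fourier transforms are supported in a fixed closed ball then form a nontrivial closed translation-invariant subspace. This argument is not available for the quasianalytic spaces of \cite{DPrV}, and Theorem \ref{qa} shows that growth and spectrum alone cannot replace it. We do not know whether one of those spaces can itself be irreducible.
\end{re}

\end{document}
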